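\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ov}{\overline}

\begin{document}

\title[$K$-groups over higher local fields]
{A short proof of the structure theorem for $K$-groups of varieties over
higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher local fields, algebraic $K$-theory, \'etale cohomology}
\subjclass[2020]{Primary 19E08; Secondary 14F20, 14G20}

\begin{abstract}
Gupta, Krishna and Rathore proved that, in degrees above $d+N$, the $K$-groups
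of a $d$-dimensional quasi-projective variety over an $N$-local field are sums
of a finite group and a uniquely $p'$-divisible group. We give a short proof.
The underlying finiteness theorem in \'etale cohomology comes, in a larger
range, from one induction on $d+N$. Its starting point over finite fields needs
neither Deligne's Riemann hypothesis nor Gabber's torsion-freeness theorem. The
refinement at $p$ in equal characteristic is proved for regular varieties and
shown to fail for a cuspidal curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Higher $K$-groups can seldom be computed, but they often split into a finite
part and a divisible part. The classical example is $K_2$ of a non-archimedean
local field (see \cite[Chapter~VI, \S7]{Weibel}). Pedrini and Weibel \cite{PW}
found such a splitting for smooth complex varieties, in degrees above the
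dimension. Gupta, Krishna and Rathore \cite{GKR} obtained an analogue over
higher local fields, and Hiranouchi and Sugiyama \cite{HS} have since proved
related results for higher Chow groups over finite, local and global fields.
The purpose of this note is to give a simpler proof of the main theorem of
\cite{GKR}.

\subsection{Algebraic $K$-groups over $N$-local fields}
Let $k_0$ be a finite field of characteristic $p$. For $1\le r\le N$, let $k_r$
be a complete discretely valued field with residue field $k_{r-1}$. One calls
$k_N$ an \emph{$N$-local field}. The case $N=0$ is allowed.

\begin{thm}\label{thm:main}
Let $X$ be a quasi-projective scheme of dimension $d$ over $k_N$, and let
$m\ge d+N+1$.
\begin{enumerate}
\item The prime-to-$p$ torsion subgroup $F$ of $K_m(X)$ is finite, and
\[
K_m(X)\cong F\oplus D
\]
with $D$ uniquely $p'$-divisible.
\item If $\Char(k_N)=p$ and $X$ is regular, then $D$ is uniquely divisible. In
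particular, $K_m(X)_{\tor}=F$ is finite.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{GKR} with one correction. Part (2) is stated there
without a regularity hypothesis, but it is deduced from \cite[Lemma~6.5]{GKR},
which concerns smooth varieties. For singular varieties, both of its
conclusions can fail.

\begin{prop}\label{prop:cusp}
Let $p\ge5$. There is a geometrically integral affine curve $X$ over the
$1$-local field $\F_p((t))$ such that $K_3(X)_{\tor}$ and $K_3(X)/p$ are
infinite. In particular, $K_3(X)$ is not the sum of a finite group and a
divisible group.
\end{prop}

\subsection{Finiteness of \'etale cohomology}
Put $\Lambda=\bigoplus_{\ell\ne p}\Q_\ell/\Z_\ell$, and write $H^i(X,n)$ for
the \'etale cohomology group $H^i(X,\Lambda(n))$. For $d,N\ge0$, set
\[
B(d,N)=\{(i,n)\in\Z^2 : 0\le n\le d+N,\quad 0\le i-n\le d+1\}.
\]
Most of the work for Theorem~\ref{thm:main} lies in the following statement.

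\begin{thm}\label{thm:etale}
Let $X$ be a quasi-projective scheme of dimension at most $d$ over $k_N$. Then
$H^i(X,n)$ is finite for all $(i,n)\notin B(d,N)$.
\end{thm}

This contains \cite[Theorem~4.1]{GKR}, and it replaces the range $i<2n-d-N$
found there by $i<n$ when $n\le d+N$. The earlier results of this kind are due
to Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite[\S2.1]{CTSS} for smooth
projective varieties over finite fields, and to Kahn \cite{Kahn} for more
general schemes over finite and $p$-adic fields.

\subsection{Outline of proofs}
The proof in \cite{GKR} starts from the theorems of \cite{CTSS} and
\cite{Kahn}. These rest on the Riemann hypothesis over finite fields
\cite{WeilI} and on Gabber's theorem that the geometric $\Z_\ell$-cohomology of
a smooth projective variety is torsion-free for almost all $\ell$
\cite{Gabber}. The proof then passes in turn through normal crossing schemes,
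projective varieties over local fields and over higher local fields, open
curves, and quasi-projective varieties. Along the way it invokes resolution of
singularities, alterations of $p$-power degree and flattening. We invoke none
of these results, thanks to three changes.

First, over a finite field one only has to exclude certain powers of $q$ as
Frobenius eigenvalues. For this it is enough that the numerator and denominator
of the zeta function lie in $1+t\Z[t]$, so that they do not vanish at multiples
of $p$. The same argument works modulo almost every $\ell$, which gives the
uniformity in $\ell$ (\S\ref{sec:finite}).

Second, we prove that $H^i(X,n)$ has finite exponent, and deduce its finiteness
only at the end. The degree of an alteration then plays no role, and de Jong's
original theorem suffices in every characteristic.

Third, we induct on $d+N$. On a regular projective model over the valuation
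ring, the special fiber and the horizontal boundary both have a smaller value
of $d+N$, so one argument removes both. Nothing is required of their
singularities (\S\ref{sec:higher}).

The tools in \S\ref{sec:higher} (alterations, purity along a stratification,
proper base change and traces) are those of \cite{GKR}. For earlier arguments
of this type, see \cite{Kahn} and \cite{Esnault}. In \S\ref{sec:finite}, the
reduction to the middle degree is classical, and the use of Fatou's lemma
follows \cite[\S1]{WeilI}. With $\Q_\ell$-coefficients, Lemma~\ref{lem:eigen}
is a weak form of Deligne's integrality theorem \cite[XXI, \S5]{SGA7}; the
point here is to run the argument modulo $\ell$. The passage to $K$-theory in
\S\ref{sec:K} is essentially that of \cite{PW} and \cite{GKR}. As in
\cite{GKR}, it uses the Quillen--Lichtenbaum and Geisser--Levine theorems.
Proposition~\ref{prop:cusp} is proved in \S\ref{sec:cusp}, independently of the
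rest.

\subsection{Notations}
Cohomology of schemes is \'etale, and $\ell$ always denotes a prime other than
$p$. For an abelian group $A$, we write ${}_eA$ and $A/e$ for the kernel and
cokernel of multiplication by $e$. We call $A$ \emph{uniquely $p'$-divisible}
if every $\ell$ acts bijectively on it, and \emph{bounded} if $eA=0$ for some
$e\ge1$. If $A'\to A\to A''$ is exact and $A',A''$ are bounded, then so is $A$.
For $e$ prime to $p$, multiplication by $e$ on $\Lambda(n)$ gives an exact
sequence
\begin{equation}\label{eq:coeff}
0\to H^{i-1}(X,n)/e\to H^i(X,\Z/e(n))\to{}_eH^i(X,n)\to0.
\end{equation}

\section{Finiteness in \'etale cohomology over finite fields}\label{sec:finite}

In this section, $X$ is a smooth projective scheme of pure dimension $d$ over
$\F_q$, where $q$ is a power of $p$. We prove the following case of
Theorem~\ref{thm:etale}.

\begin{prop}\label{prop:finite}
The group $H^i(X,n)$ is finite for all $(i,n)\notin B(d,0)$.
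\end{prop}

Let $\ov X=X\otimes_{\F_q}\ov{\F}_q$, and let $\phi$ be the geometric
Frobenius. For $R=\Q_\ell$ or $R=\F_\ell$, put
\[
P_b(t)=\det\bigl(1-t\phi\mid H^b(\ov X,R)\bigr)\in R[t].
\]
By the trace formula, the image of the zeta function $Z(X,t)\in1+t\Z[[t]]$ in
$R[[t]]$ is $\prod_bP_b(t)^{(-1)^{b+1}}$. See \cite[Rapport, 3.1]{SGA4h} for
$\Q_\ell$, and \cite[Fonctions $L$ mod $\ell^n$, 2.2]{SGA4h} for $\F_\ell$. The
series $Z(X,t)$ is rational and has integer coefficients, so Fatou's lemma
gives $Z(X,t)=f(t)/g(t)$ with $f,g\in1+t\Z[t]$ (see
\cite[proof of $(1.7)\Rightarrow(1.6)$]{WeilI}). Thus, with the same $f$ and
$g$ for every $R$,
\begin{equation}\label{eq:zeta}
f(t)\prod_{b\text{ even}}P_b(t)=g(t)\prod_{b\text{ odd}}P_b(t)
\qquad\text{in }R[t].
\end{equation}

We say that $q^n$ is \emph{absent} from $H^b(\ov X)$ if it is an eigenvalue of
$\phi$ on $H^b(\ov X,\Q_\ell)$ for no $\ell$, and on $H^b(\ov X,\F_\ell)$ for
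only finitely many $\ell$.

\begin{lem}\label{lem:eigen}
If $n\notin[0,d]$ or $b-n\notin[0,d]$, then $q^n$ is absent from $H^b(\ov X)$.
\end{lem}

\begin{proof}
We induct on $d$, and we may assume $0\le b\le2d$. By Poincar\'e duality,
$\alpha$ is an eigenvalue on $H^b(\ov X,R)$ if and only if $q^d/\alpha$ is one
on $H^{2d-b}(\ov X,R)$. So both the hypothesis and the conclusion are invariant
under $(b,n)\mapsto(2d-b,d-n)$.

Suppose $b<d$. We may extend $\F_q$ to $\F_{q^r}$, because an eigenvalue $q^n$
of $\phi$ gives an eigenvalue $q^{rn}$ of $\phi^r$. By Bertini's theorem, we
may therefore assume that $X$ has a smooth hyperplane section $Y$ of pure
dimension $d-1$. The map $H^b(\ov X,R)\to H^b(\ov Y,R)$ is injective by the
weak Lefschetz theorem \cite[VI, \S7]{Milne}, and the induction hypothesis
applies to $Y$. By the symmetry above, this settles every $b\ne d$.

Suppose $b=d$, which is the only case when $d=0$. Then $n\notin[0,d]$, and by
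symmetry we may assume $n<0$. The integer $\tau=q^{-n}$ is divisible by $p$, so
\[
f(\tau)\equiv g(\tau)\equiv1\pmod p.
\]
In particular, $f(\tau)$ and $g(\tau)$ are nonzero integers. Note that
$P_a(\tau)=0$ if and only if $q^n$ is an eigenvalue on $H^a(\ov X,R)$. Since
$n<0$, we already know that $q^n$ is absent from $H^a(\ov X)$ for all $a\ne d$.
Hence, after finitely many of the fields $\F_\ell$ are discarded, every factor
in \eqref{eq:zeta} other than $P_d$ is nonzero at $\tau$. As $P_d$ appears on
one side only, $P_d(\tau)\ne0$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Lemma~\ref{lem:eigen} applies to $b=i$ and to $b=i-1$. Frobenius acts on
$H^b(\ov X,R(n))$ as $q^{-n}\phi$. So the Hochschild--Serre sequence gives
$H^i(X,\Q_\ell(n))=0$ for all $\ell$, and $H^i(X,\F_\ell(n))=0$ for almost all
$\ell$.

By the first vanishing, $H^i(X,\Q_\ell/\Z_\ell(n))$ embeds in the torsion
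subgroup of the finitely generated $\Z_\ell$-module $H^{i+1}(X,\Z_\ell(n))$.
Thus each primary component of $H^i(X,n)$ is finite. By the second vanishing
and \eqref{eq:coeff}, almost all of these components are zero.
\end{proof}

\section{Finiteness in \'etale cohomology over $N$-local fields}
\label{sec:higher}

This section proves Theorem~\ref{thm:etale}. We first record the consequence
needed for $K$-theory, which contains \cite[Theorem~1.4]{GKR}.

\begin{cor}\label{cor:uniform}
Let $X$ be as in Theorem~\ref{thm:etale}. If $n\notin[0,d+N]$ or
$i-n\notin[0,d+2]$, then there is an integer $M$ with
$|H^i(X,\Z/e(n))|\le M$ for all $e$ prime to $p$. This applies whenever
$2n-i>d+N$.
\end{cor}

\begin{proof}
Neither $(i,n)$ nor $(i-1,n)$ lies in $B(d,N)$. By \eqref{eq:coeff}, we can
take $M=|H^{i-1}(X,n)|\cdot|H^i(X,n)|$. If $2n-i>d+N$, then $n>d+N$ or $i<n$.
\end{proof}

\subsection{Preliminaries}
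Let $S$ be the spectrum of the valuation ring of $k_N$ if $N\ge1$, and let
$S=\Spec(k_0)$ if $N=0$. Every $\ell$ is invertible on $S$. Besides proper base
change, we use three general theorems.

\begin{itemize}
\item \emph{Alterations} \cite[Theorems~4.1 and~6.5]{deJong}. Every integral,
projective, flat $S$-scheme receives a surjective, generically finite
$S$-morphism from a regular, integral, projective, flat $S$-scheme.

\item \emph{Purity} \cite[Theorem~2.1.1]{Fujiwara}. If $T\subset V$ is a closed
immersion of pure codimension $c$ between regular $S$-schemes of finite type,
then $H^i_T(V,\Lambda(n))\cong H^{i-2c}(T,n-c)$.

\item \emph{Trace} \cite[XVII, 6.2.3]{SGA4}. If $\rho\colon U'\to U$ is finite
and locally free of rank $r$, there is a map $\rho_*\Lambda(n)\to\Lambda(n)$
whose composite with $\Lambda(n)\to\rho_*\Lambda(n)$ is multiplication by $r$.
\end{itemize}

\begin{lem}\label{lem:bounded}
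Let $X$ be of finite type over $k_N$. If $H^i(X,n)$ is bounded, then it is
finite.
\end{lem}

\begin{proof}
The group has no $p$-torsion, so it is killed by some $e$ prime to $p$. By
\eqref{eq:coeff}, it is a quotient of $H^i(X,\Z/e(n))$. We recall why the
latter is finite.

The cohomology of $\Z/e(n)$ on $X$ over a separable closure of $k_N$ is finite
\cite[Th.~finitude, 1.10]{SGA4h}. By Hochschild--Serre, it remains to see that
$H^a(k_N,A)$ is finite for each finite Galois module $A$ of order prime to $p$.
This is clear for $N=0$. For $N\ge1$, the inertia group $I$ is an extension of
a procyclic group by a pro-$p$ group, so the groups $H^b(I,A)$ are finite of
order prime to $p$. We conclude by induction, using the spectral sequence
$H^a(k_{N-1},H^b(I,A))\Rightarrow H^{a+b}(k_N,A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:etale}}
We induct on $d+N$. Thus we assume the theorem for all pairs $(d',N')$ with
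$d'+N'<d+N$; this is vacuous if $d=N=0$. Fix $(i,n)\notin B(d,N)$. By
Lemma~\ref{lem:bounded}, it is enough to show that $H^i(X,n)$ is bounded.

\medskip
\noindent\textbf{Step 1.} \emph{Let $W$ be a regular, integral, projective,
flat $S$-scheme whose generic fiber has dimension at most $d$. Then $H^i(V,n)$
is bounded for every nonempty open subset $V\subset W$.}

\smallskip
We use Noetherian induction on the reduced closed subscheme $C=W\setminus V$.

Suppose $C=\emptyset$. If $N=0$, then $W$ is smooth over $k_0$, and
Proposition~\ref{prop:finite} applies. If $N\ge1$, the special fiber $W_s$ is
projective of dimension at most $d$ over $k_{N-1}$, and
$H^i(W,n)\cong H^i(W_s,n)$ by proper base change \cite[VI.2.7]{Milne}. This
group is finite by the induction on $d+N$, since $B(d,N-1)\subset B(d,N)$.

Suppose $C\ne\emptyset$. Choose an open neighborhood $T$ in $C$ of a generic
point of $C$, small enough to be integral, contained in one fiber of $W\to S$,
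and regular. Then $V\cup T$ is open in $W$, and $T$ is closed in it, of some
codimension $c\ge1$. Localization and purity give an exact sequence
\[
H^i(V\cup T,n)\to H^i(V,n)\to H^{i+1-2c}(T,n-c).
\]
The first group is bounded by the Noetherian induction. The scheme $T$ is
quasi-projective, either of dimension at most $d-c$ over $k_N$, or of dimension
at most $d+1-c$ over $k_{N-1}$. The induction on $d+N$ applies in both cases.
It shows that the third group is finite unless
\[
0\le n-c\le d+N-c\qquad\text{and}\qquad 0\le i-n+1-c\le d+2-c.
\]
As $c\ge1$, these inequalities would put $(i,n)$ in $B(d,N)$. Hence $H^i(V,n)$
is bounded.

\medskip
\noindent\textbf{Step 2.} \emph{The group $H^i(X,n)$ is bounded.}

\smallskip
Nilpotents do not affect \'etale cohomology, so we may assume that $X$ is
reduced. Embed $X$ in $\mathbb P^r_{k_N}$. Each irreducible component
$X_\alpha$ of $X$ is open in its closure in $\mathbb P^r_S$. Take a regular
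alteration $W_\alpha$ of this closure as above, and let $X'_\alpha\subset
W_\alpha$ be the preimage of $X_\alpha$. We obtain a proper, surjective,
generically finite morphism
\[
\pi\colon X'=\coprod_\alpha X'_\alpha\to X,
\]
and $H^i(X',n)$ is bounded by Step~1.

Choose a dense open subset $j\colon U\hookrightarrow X$ over which $\pi$ is
finite and flat. Let $j'\colon U'\hookrightarrow X'$ be its preimage, and let
$\rho\colon U'\to U$ be the restriction of $\pi$. Put $Z=X\setminus U$ and
$Z'=X'\setminus U'$. There are exact sequences
\begin{gather}
H^{i-1}(Z',n)\to H^i(X',j'_!\Lambda(n))\to H^i(X',n),\label{eq:up}\\
H^i(X,j_!\Lambda(n))\to H^i(X,n)\to H^i(Z,n).\label{eq:down}
\end{gather}
If $d=0$, then $Z$ and $Z'$ are empty. Otherwise they have dimension at most
$d-1$, and neither $(i-1,n)$ nor $(i,n)$ lies in $B(d-1,N)$. In both cases,
$H^{i-1}(Z',n)$ and $H^i(Z,n)$ are finite.

Proper base change gives $R\pi_*j'_!\Lambda(n)\cong j_!\rho_*\Lambda(n)$. So
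the group
\[
H^i(X,j_!\rho_*\Lambda(n))\cong H^i(X',j'_!\Lambda(n))
\]
is bounded by \eqref{eq:up}. Let $e\ge1$ be a common multiple of the ranks of
$\rho$ over the connected components of $U$. By the trace, multiplication by
$e$ on $j_!\Lambda(n)$ factors through $j_!\rho_*\Lambda(n)$. Therefore
$H^i(X,j_!\Lambda(n))$ is bounded, and by \eqref{eq:down} so is $H^i(X,n)$.
\qed

\section{Algebraic $K$-groups over $N$-local fields}\label{sec:K}

In this section, $X$ is quasi-projective of dimension $d$ over $k_N$. We deduce
Theorem~\ref{thm:main} from Corollary~\ref{cor:uniform} and two known theorems.

\begin{thm}[Quillen--Lichtenbaum]\label{thm:QL}
Let $e$ be prime to $p$, and let $m\ge d+N+1$. Then $K_m(X,\Z/e)$ has a finite
filtration whose graded pieces are subquotients of the groups $H^i(X,\Z/e(n))$,
one for each pair $(i,n)$ with $2n-i=m$ and $0\le i\le2d+N+1$.
\end{thm}

This consequence of the Rost--Voevodsky theorem holds for singular $X$ as well.
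It is a special case of \cite[Theorems~1.2 and~1.3]{CM}; see also \cite{RO}.
Indeed, $\mathrm{cd}_\ell(k_N)=N+1$ by \cite[II, \S4.3]{Serre}. So the residue
fields of $X$ have $\mathrm{cd}_\ell\le d+N+1$, and
$\mathrm{cd}_\ell(X)\le2d+N+1$. The first cited theorem then identifies
$K_m(X,\Z/e)$ with \'etale $K$-theory, and the second provides the descent
spectral sequence. By Gabber--Suslin rigidity, its coefficient sheaves are
$\Z/e(n)$ in degree $2n>0$ and zero in odd positive degrees.

\begin{thm}[{\cite[\S8]{GL}, \cite[Theorem~2.1]{BK}}]\label{thm:GL}
For a field $L$ of characteristic $p$, the group
$K_m(L,\Z/p)\cong K^M_m(L)/p$ embeds in $\Omega^m_{L/\F_p}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A=K_m(X)$. For every $e\ge2$, the universal coefficient sequences give
\begin{equation}\label{eq:uct}
A/e\hookrightarrow K_m(X,\Z/e)\qquad\text{and}\qquad
K_{m+1}(X,\Z/e)\twoheadrightarrow{}_eA.
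\end{equation}

(1) Apply Theorem~\ref{thm:QL} and Corollary~\ref{cor:uniform} in degrees $m$
and $m+1$. By \eqref{eq:uct}, there is an integer $M$ such that $|A/e|\le M$
and $|{}_eA|\le M$ for all $e$ prime to $p$. The group $F$ is the directed
union of these subgroups ${}_eA$, so it is finite.

Put $D=A/F$. Each $\ell$ acts injectively on $D$, so
\[
|D/\ell|^v=|D/\ell^v|\le M\qquad\text{for all }v\ge1.
\]
Hence $D/\ell=0$, and $D$ is uniquely $p'$-divisible. The integer $|F|$ is
prime to $p$, so it acts on $\operatorname{Ext}^1(D,F)$ both bijectively and as
zero. This group therefore vanishes, and $A\cong F\oplus D$.

(2) Here $k_N\cong k_0((t_1))\cdots((t_N))$, so $[k_N:k_N^p]=p^N$. Each residue
field $L$ of $X$ is finitely generated of transcendence degree at most $d$ over
$k_N$. Thus $[L:L^p]\le p^{d+N}$, and Theorem~\ref{thm:GL} gives
$K_r(L,\Z/p)=0$ for $r>d+N$.

As $X$ is regular, Quillen's coniveau spectral sequence
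\cite[\S7, Theorem~5.4]{Quillen}, taken with $\Z/p$-coefficients, gives
$K_r(X,\Z/p)$ a finite filtration by subquotients of sums of the groups
$K_r(L,\Z/p)$. So $K_r(X,\Z/p)=0$ for $r>d+N$. (For the same argument with
higher Chow groups, see \cite[\S3]{HS}.) By \eqref{eq:uct}, $p$ acts
bijectively on $A$, and hence on its summand $D$.
\end{proof}

\section{A singular curve in equal characteristic}\label{sec:cusp}

We finish by showing that the regularity hypothesis cannot be dropped from
Theorem~\ref{thm:main}(2). For a commutative $\F_p$-algebra $A$, compose the
Dennis trace $K_3(A)\to HH_3(A)$ with the map
$a_0\otimes\dots\otimes a_3\mapsto a_0\,da_1\wedge da_2\wedge da_3$. The result
is a homomorphism $K_3(A)\to\Omega^3_{A/\F_p}$ which is given on symbols of
units by
\begin{equation}\label{eq:dlog}
\{u,v,w\}\mapsto\pm\,3!\;\frac{du}{u}\wedge\frac{dv}{v}\wedge\frac{dw}{w}
\end{equation}
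(see \cite[\S\S1.3 and~8.4]{Loday}).

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
Let $k=\F_p((t))$. In $\F_p(s)$, put $x=s^2$ and $y=s^3$, and let
\[
A_0=\F_p\bigl[x,y,(1+x)^{-1},(1+y)^{-1}\bigr],\qquad A=k\otimes_{\F_p}A_0.
\]
Then $X=\Spec(A)$ is an open neighborhood of the origin in the cuspidal cubic
$y^2=x^3$ over $k$. Consider the elements
\[
\xi=\{1+x,1+y\}\in K_2(A_0),\qquad \eta_r=\{1+t^r\}\cdot\xi\in K_3(A),
\]
where $r$ runs through the positive integers prime to $p$.

We first show that the $\eta_r$ are distinct in $K_3(A)/p$. We have
$\Omega^1_{k/\F_p}=k\,dt$, and $d(y^2-x^3)$ vanishes at the origin. So the
fiber of $\Omega^1_{A/\F_p}$ at the origin has basis $dt,dx,dy$. By
\eqref{eq:dlog}, the image of $\eta_r$ in the fiber of $\Omega^3_{A/\F_p}$ is
\[
\pm\,\frac{6r\,t^{r-1}}{1+t^r}\;dt\wedge dx\wedge dy.
\]
Since $p\ge5$, the coefficient has valuation $r-1$. These images are therefore
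distinct, and they lie in a group killed by $p$.

It remains to show that the $\eta_r$ are torsion. The element $z=s^p$ lies in
$A_0$, and $(1+x)^p=1+z^2$ and $(1+y)^p=1+z^3$. Hence $p^2\xi$ comes from $K_2$
of the subring
\[
A_1=\F_p\bigl[z,(1+z^2)^{-1},(1+z^3)^{-1}\bigr]\subset A_0.
\]
Since $K_2(\F_p[z])=K_2(\F_p)=0$, the localization sequence embeds $K_2(A_1)$
in a finite sum of multiplicative groups of finite fields. So $\xi$ is torsion,
and so is every $\eta_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4)},
Tome~3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology},
Publ. Math. IH\'ES \textbf{63} (1986), 107--152.

\bibitem{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale
$K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

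\bibitem{CTSS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and C.~Soul\'e,
\emph{Torsion dans le groupe de Chow de codimension deux},
Duke Math. J. \textbf{50} (1983), 763--801.

\bibitem{WeilI} P.~Deligne, \emph{La conjecture de Weil. I},
Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{SGA4h} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)},
Lecture Notes in Math. 569, Springer, 1977.

\bibitem{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340,
Springer, 1973.

\bibitem{Esnault} H.~Esnault, \emph{Deligne's integrality theorem in unequal
characteristic and rational points over finite fields}, with an appendix by
P.~Deligne and H.~Esnault, Ann. of Math. \textbf{164} (2006), 715--730.

\bibitem{Fujiwara} K.~Fujiwara, \emph{A proof of the absolute purity conjecture
(after Gabber)}, in Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math.
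\textbf{36} (2002), 153--183.

\bibitem{Gabber} O.~Gabber, \emph{Sur la torsion dans la cohomologie
$\ell$-adique d'une vari\'et\'e}, C. R. Acad. Sci. Paris S\'er.~I
\textbf{297} (1983), 179--182.

\bibitem{GL} T.~Geisser and M.~Levine, \emph{The $K$-theory of fields in
characteristic $p$}, Invent. Math. \textbf{139} (2000), 459--493.

\bibitem{GKR} R.~Gupta, A.~Krishna and J.~Rathore, \emph{Motivic cohomology and
$K$-groups of varieties over higher local fields}, arXiv:2603.21000 (2026).

\bibitem{HS} T.~Hiranouchi and R.~Sugiyama, \emph{Divisibility and torsion in
higher Chow groups over arithmetic fields}, arXiv:2609.11178 (2026).

\bibitem{deJong} A.~J.~de Jong, \emph{Smoothness, semi-stability and
alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{Kahn} B.~Kahn, \emph{Some finiteness results for \'etale cohomology},
J. Number Theory \textbf{99} (2003), 57--73.

\bibitem{Loday} J.-L.~Loday, \emph{Cyclic homology}, 2nd ed.,
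Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem{Milne} J.~S.~Milne, \emph{\'Etale cohomology},
Princeton University Press, 1980.

\bibitem{PW} C.~Pedrini and C.~Weibel, \emph{The higher $K$-theory of complex
varieties}, $K$-Theory \textbf{21} (2000), 367--385.

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory. I},
Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{RO} A.~Rosenschon and P.~A.~{\O}stv{\ae}r, \emph{Descent for
$K$-theories}, J. Pure Appl. Algebra \textbf{206} (2006), 141--152.

\bibitem{Serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Weibel} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145,
Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
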